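\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Long-time asymptotics of the complex singularities and of the radius of analyticity for the cubic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solutions of the nonlinear Schr\"odinger equation
\[
iq_t+q_{xx}\pm2|q|^2q=0
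\]
with exponentially decaying initial data of arbitrary size, as functions of complex $x$. Such a solution is meromorphic in a strip of width proportional to $t$, and we determine the behavior of its poles as $t\to\infty$. In the variable $-x/4t$: (i) the poles condense, with an explicit density, on vertical rays issuing from the eigenvalues, spectral singularities and resonances of the Zakharov--Shabat operator; (ii) away from these rays and an explicit discrete set, the Zakharov--Manakov formula remains valid. It follows that the radius of spatial analyticity grows at least linearly if and only if there are no eigenvalues and no spectral singularities, and we compute the rate of growth. For nonzero compactly supported data the rate is finite. No assumption is made on the spectrum. The proofs combine nonlinear steepest descent at a complex stationary point with a growth estimate for the tau function.
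\end{abstract}

\section{Introduction}

This paper is concerned with the Cauchy problem for the cubic nonlinear Schr\"odinger (NLS) equation
\begin{subequations}\label{ivp}
\begin{align}
& iq_t(x,t)+q_{xx}(x,t)+2\varepsilon|q(x,t)|^2q(x,t)=0, && x\in\R,\ t>0,\\
& q(x,0)=q_0(x), && x\in\R,
\end{align}
in the focusing ($\varepsilon=1$) and defocusing ($\varepsilon=-1$) cases. The initial data decay exponentially: for some $\kappa\in(0,\infty]$,
\begin{equation}\label{decay}
e^{2h|x|}q_0(x)\in H^1(\R)\qquad\text{for all }0\le h<\kappa.
\end{equation}
\end{subequations}
We write $f^*(k)=\overline{f(\bar k)}$ and $\cS=\{k\in\C:|\Im k|<\kappa\}$. The \emph{radius of analyticity} $\rho(t)$ is the supremum of those $y\ge0$ for which $q(\cdot,t)$ extends analytically to the strip $|\Im z|<y$.

For the free Schr\"odinger equation, \eqref{decay} gives $\rho(t)\ge4\kappa t$. In particular, compactly supported data become entire at once. Hayashi and Saitoh \cite{HS1} discovered that an analytic smoothing effect survives for the NLS equation. Results of this kind are available for large data locally in time \cite{Ch}, and for some nonlinear Schr\"odinger equations globally in time if the data are small \cite{HS2}. Kehle and Ramos \cite[Section 4]{KR} raised the question whether the strip of analyticity of a localized solution of \eqref{ivp} widens for large $t$, and observed that for the soliton it does not.

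A parallel line of work, going back to \cite{BGK} for equations of Korteweg--de Vries (KdV) type, estimates the radius at large times for analytic data that need not be localized. For the defocusing NLS equation it gives the lower bound $ct^{-1}$ \cite{Te,AKS}, and more recently $ct^{-\gamma}$ for every $\gamma>1/2$ \cite{BC}. The singularities that limit the radius have been traced numerically \cite{SSF,We}, and for the Burgers equation their condensation has been analyzed in \cite{Se}. For the KdV equation, Rybkin \cite{Ry} obtained meromorphic continuations in $x$ by means of Hankel operators. As far as we know, for \eqref{ivp} neither the true large-time behavior of $\rho(t)$ nor the location of the singularities has been determined, apart from explicit solutions.

Our purpose is (i) to find the limiting distribution of the complex singularities of $q(\cdot,t)$, and (ii) to deduce the growth rate of $\rho(t)$. The answer is expressed through the zeros $k_l$ of the inverse transmission coefficient $a(k)$ in the half-plane $\Im k>-\kappa$. They are called eigenvalues, spectral singularities or resonances according as $\Im k_l$ is positive, zero or negative. In the variable $\zeta=-z/4t$, the poles of the continuation of $|q|^2$ condense on the rays
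\[
\zeta=k_l-is\quad\text{and}\quad\zeta=\bar k_l+is,\qquad s\ge0,
\]
with density $\frac4\pi ts\,ds$. Moreover,
\begin{equation}\label{intro-rate}
\lim_{t\to\infty}\min\Big\{\frac{\rho(t)}{4t},\kappa\Big\}=\eta_*,
\end{equation}
where $\eta_*$ is given explicitly by the scattering data. If $a$ has a zero with $\Im k\ge0$, then $\eta_*=0$. Otherwise $\eta_*$ is positive and does not exceed the distance from $\R$ to the nearest resonance. Thus every defocusing solution satisfies $\rho(t)\ge ct$ for all $t>0$, while for nonzero compactly supported data $\rho(t)/t$ has a finite limit. In the focusing case with $q_0=N\operatorname{sech}x$, $N>0$, the limit of $\rho(t)/t$ is $\max\{2-4N,0\}$.

On the real line, the long-time asymptotics were found by Zakharov and Manakov \cite{ZM}. Its \cite{Its} reduced them to a model problem solved by parabolic cylinder functions, and the nonlinear steepest descent method of Deift and Zhou \cite{DZ} provided the proofs; see \cite{DZ03,BJM}. We apply this method at a complex stationary point. The exponent $\nu$ of the model problem is then not real. This situation was treated by Rybalko and Shepelsky \cite{RS1,RS2} for the nonlocal NLS equation, under the condition $|\Im\nu|<1/2$; see also \cite{RS3}. We use the same local model. Zeros of $a$ of arbitrary type are accommodated by passing to regular Jost matrices near them, as in the work of Zhou \cite{Zh}. The poles are counted by a subharmonicity argument familiar from the theory of Lee--Yang zeros; see, e.g., \cite{So}.

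Section \ref{sec2} formulates the Riemann--Hilbert (RH) problem for complex $x$ and constructs the meromorphic continuation of the solution. Section \ref{sec3} contains the asymptotic analysis and the main result, Theorem \ref{main}. Two features of this analysis are absent on the real line. First, the resonances act on the same footing as the eigenvalues. Second, no bound on $\Im\nu$ is available, and the model problem may degenerate at isolated points, which then attract poles as well.

\section{Scattering transform and the Riemann--Hilbert problem for complex $x$}\label{sec2}

\subsection{Eigenfunctions}

Problem \eqref{ivp} is globally well posed in $H^{1,1}=H^1\cap L^2(x^2dx)$, and its flow preserves the Schwartz class. The norm $\|q(\cdot,t)\|_{H^1}$ is bounded, and $\|xq(\cdot,t)\|_{L^2}\le C(1+t)$; see \cite{Ca}. We put
\[
m(x,t)=\varepsilon\int_x^\infty|q(y,t)|^2dy,\qquad \theta(x,t,k)=kx+2k^2t.
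\]
The NLS equation is the compatibility condition of the Lax pair \cite{ZS}
\begin{equation}\label{lax}
\Phi_x+ik\sigma_3\Phi=U\Phi,\qquad
\Phi_t+2ik^2\sigma_3\Phi=\big(2kU+i\sigma_3(U_x-U^2)\big)\Phi,
\end{equation}
where $\sigma_3=\operatorname{diag}(1,-1)$ and $U=\left(\begin{smallmatrix}0&q\\-\varepsilon\bar q&0\end{smallmatrix}\right)$. For real $k$, let $\Psi_1$ and $\Psi_2$ solve
\begin{equation}\label{volt}
\Psi_j(x,t,k)=I+\int_{(-1)^j\infty}^xe^{-ik(x-y)\sigma_3}U(y,t)\Psi_j(y,t,k)e^{ik(x-y)\sigma_3}dy.
\end{equation}
Superscripts will denote columns, and $e_1,e_2$ are the columns of $I$.

We use the following classical facts \cite{AKNS,FT}. One has $\det\Psi_j=1$. The columns $\Psi_1^{(1)}$ and $\Psi_2^{(2)}$ are analytic for $\Im k>0$, continuous for $\Im k\ge0$, and tend there to $e_1$ and $e_2$ as $k\to\infty$. The other two columns behave in the same way in the lower half-plane. Finally,
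\begin{equation}\label{tri}
\Psi_2^{(2)}=e_2+\int_0^\infty\binom{B_1(s)}{B_2(s)}e^{2iks}ds,\qquad
\Psi_2^{(1)}=e_1+\int_0^\infty\binom{\bar B_2(s)}{-\varepsilon\bar B_1(s)}e^{-2iks}ds,
\end{equation}
where the $B_j(s)=B_j(x,t,s)$ are bounded, continuous and integrable in $s\ge0$, and
\begin{equation}\label{B0}
B_1(x,t,0)=-q(x,t),\qquad B_2(x,t,0)=-m(x,t).
\end{equation}
Write $\psi_j(k)=\Psi_j(0,0,k)$.

\begin{proposition}\label{p-jost}
\begin{enumerate}[(i)]
\item The columns $\psi_1^{(1)}$, $\psi_2^{(2)}$ extend to nowhere vanishing analytic vectors in $\Im k>-\kappa$. The same holds for $\psi_1^{(2)}$, $\psi_2^{(1)}$ in $\Im k<\kappa$.
\item For $x\in\R$ and $t\ge0$ there is a matrix $T(x,t,k)$, entire in $k$, such that
\begin{equation}\label{transfer}
\Psi_j(x,t,k)=T(x,t,k)\psi_j(k)e^{i\theta\sigma_3},\qquad k\in\R,\quad j=1,2.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
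(i) Let $t=0$ and $k=\lambda+i\eta$ with $|\eta|<\kappa$. The matrix $e^{-\eta x\sigma_3}\Psi_je^{\eta x\sigma_3}$ satisfies \eqref{volt} with $\lambda$ in place of $k$, and with the entries of $U$ replaced by the integrable functions $e^{-2\eta x}q_0$ and $-\varepsilon e^{2\eta x}\bar q_0$. Its columns are analytic in the respective half-planes of $\lambda$, which gives the continuation. A column cannot vanish, being the value at $x=0$ of a nontrivial solution of a linear system.

(ii) For Schwartz solutions, $\Psi_je^{-i\theta\sigma_3}$ solves both equations \eqref{lax}. We take for $T$ the solution of \eqref{lax} that equals $I$ at $x=t=0$. In general, approximate $q$ in $C([0,t];H^{1,1})$ by Schwartz solutions $q_n$. Then the Jost matrices converge for real $k$. By Fubini's theorem there are $x_n\in[0,1]$ for which $\int_0^t|\partial_xq_n(x_n,s)|ds$ stays bounded. Integrating \eqref{lax} along the path $(0,0)\to(x_n,0)\to(x_n,t)\to(x,t)$ bounds $T_n$ locally uniformly in $k$. Montel's theorem now provides $T$.
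\end{proof}

\subsection{Scattering data}

The scattering matrix is defined by $\psi_1=\psi_2S$. It has the form
\begin{equation}\label{S}
S=\begin{pmatrix}a&-c\\ b&a^*\end{pmatrix},\qquad c=\varepsilon b^*,\qquad aa^*+bc=1.
\end{equation}
By Proposition \ref{p-jost}, $S$ is analytic in $\cS$, and $a=\det(\psi_1^{(1)},\psi_2^{(2)})$ is analytic for $\Im k>-\kappa$.

\begin{proposition}\label{p-ab}
Let $h<\kappa$. Then $|a(k)-1|\le C/(1+|k|)$ for $\Im k\ge-h$. Moreover, $b(k)\to0$ as $k\to\infty$ in $|\Im k|\le h$, and
\[
\sup_{|\eta|\le h}\int_\R(1+\lambda^2)\big(|b(\lambda+i\eta)|^2+|b'(\lambda+i\eta)|^2\big)d\lambda<\infty.
\]
\end{proposition}

\begin{proof}
Put $p_j(y)=-\varepsilon e^{2\eta y}\bar q_0(y)$ for odd $j$ and $p_j(y)=e^{-2\eta y}q_0(y)$ for even $j$. Iteration of \eqref{volt} gives $a(\lambda+i\eta)=1+I_2+I_4+\cdots$ and $b(\lambda+i\eta)=I_1+I_3+\cdots$, where
\begin{equation}\label{series}
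I_n=\int_{y_1<\dots<y_n}\prod_{j=1}^np_j(y_j)\,\exp\Big\{2i\lambda\sum_{j=1}^n(-1)^jy_j\Big\}dy.
\end{equation}
For $a$, take $\eta=-h$ and $\Im\lambda\ge0$. The exponential has modulus at most one, and an integration by parts in $y_1$ gains a factor $O(1/\lambda)$.

For $b$, let $\lambda$ be real and $n$ odd. Translating all the $y_j$ simultaneously, we find that $2i\lambda I_n$ is a sum of $n$ integrals \eqref{series}, in each of which one factor $p_j$ is replaced by $p_j'$. Apply Plancherel's theorem in $y_j$ and Minkowski's inequality in the remaining variables. This gives
\[
\|(1+|\lambda|)I_n\|_{L^2}\le \frac{Cn}{(n-1)!}\,\|e^{2h|x|}q_0\|_{L^1}^{n-1}.
\]
The assertions about $b'$ and about the decay of $b$ follow from Cauchy's formula in a slightly wider strip.
\end{proof}

Let $k_l$ be the zeros of $a$ in $\Im k>-\kappa$, and let $n_l$ be their multiplicities. Each half-plane $\Im k\ge-h>-\kappa$ contains finitely many of them. In the defocusing case they all lie in $\Im k<0$.

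\subsection{The basic Riemann--Hilbert problem}

Introduce six meromorphic matrices of determinant one:
\[
\begin{aligned}
G_0&=\psi_2, & G_1&=\big(\psi_1^{(1)}/a,\ \psi_2^{(2)}\big), & G_2&=\big(\psi_1^{(1)},\ \psi_2^{(2)}/a\big),\\
G_3&=\psi_1, & G_4&=\big(\psi_2^{(1)}/a^*,\ \psi_1^{(2)}\big), & G_5&=\big(\psi_2^{(1)},\ \psi_1^{(2)}/a^*\big).
\end{aligned}
\]
With $L_-(s)=\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$ and $L_+(s)=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$, formula \eqref{S} gives
\begin{equation}\label{GG}
\begin{aligned}
G_1&=G_0L_-(b/a), & G_2&=G_1a^{\sigma_3}=G_3L_+(c/a),\\
G_5&=G_0L_+(-c/a^*),\quad & G_4&=G_5(a^*)^{-\sigma_3}=G_3L_-(-b/a^*).
\end{aligned}
\end{equation}

\begin{remark}\label{r-poles}
The poles of these matrices can be removed by triangular factors even outside $\cS$, where $b$ is not defined. Near $k_l$, choose an analytic vector $v$ with $\det(v,\psi_2^{(2)})=1$. Then $\psi_1^{(1)}/a=v+r_l\psi_2^{(2)}$ with a meromorphic scalar $r_l$, so $G_1L_-(-r_l)$ is analytic near $k_l$. In the same way, a pole of $G_4$ is removed by a factor $L_-$, and a pole of $G_2$ or $G_5$ by a factor $L_+$.
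\end{remark}

From now on $t>0$, the space variable $z$ may be complex, and $\zeta=-z/4t$. Then
\begin{equation}\label{sign}
\theta(z,t,k)=2t(k-\zeta)^2-2t\zeta^2,\qquad
\big|e^{4it(k-\zeta)^2}\big|=e^{-8t\Re(k-\zeta)\Im(k-\zeta)}.
\end{equation}
Fix $h<\kappa$. Set $G=G_1$ for $\Im k>h$ and $G=G_5$ for $\Im k<-h$. In the right and left halves of the strip $|\Im k|<h$, set $G=G_0$ and $G=G_3$, respectively.

\begin{description}
\item[Basic RH problem.] Given $t>0$ and $z$ with $|\Im z|<4ht$, find a piecewise meromorphic matrix $M(k)$ such that
\begin{enumerate}[(i)]
\item $T=Me^{-i\theta\sigma_3}G^{-1}$ extends to an entire function of $k$;
\item $M(k)\to I$ uniformly as $k\to\infty$.
\end{enumerate}
\end{description}
Condition (i) prescribes both the jumps and the poles of $M$. The solution is unique. Indeed, $\det T=1$ by Liouville's theorem, and for two solutions the matrix $\tilde MM^{-1}=\tilde TT^{-1}$ is entire and tends to $I$.

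\begin{proposition}\label{p-real}
For real $z=x$ the basic RH problem is solvable, and
\begin{equation}\label{rec}
\binom{q(x,t)}{m(x,t)}=2i\lim_{k\to\infty,\ \arg k=\pi/4}k\big(M^{(2)}(k)-e_2\big).
\end{equation}
\end{proposition}

\begin{proof}
Take $T$ from \eqref{transfer} and put $M_j=TG_je^{i\theta\sigma_3}$. Then $M_1=(\Psi_1^{(1)}/a,\Psi_2^{(2)})$, so $M_1$ and $M_2$ tend to $I$ in $\Im k\ge0$. Likewise $M_4$ and $M_5$ tend to $I$ in $\Im k\le0$. By \eqref{GG},
\[
M_0=M_1L_-(-e^{2i\theta}b/a)=M_5L_+(e^{-2i\theta}c/a^*).
\]
Together with \eqref{sign} and the decay of $b$, this shows that $M_0\to I$ in the right half-strip. The same argument applies to $M_3$ on the left. Formula \eqref{rec} follows from \eqref{tri} and \eqref{B0}.
\end{proof}

\subsection{Meromorphic continuation}

The continuation is obtained from a Fredholm determinant. For real $x$, determinant formulas of this type are well known; see, e.g., \cite{Po,Kr}. For a function $f$ on $(0,\infty)$, let $\cH_f$ be the Hankel operator on $L^2(0,\infty)$ with kernel $f(s+s')$. Its Hilbert--Schmidt norm satisfies
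\begin{equation}\label{HS}
\|\cH_f\|_{HS}^2=\int_0^\infty s|f(s)|^2ds\le\|f\|_{L^2}\|sf\|_{L^2}.
\end{equation}

\begin{proposition}\label{p-tau}
\begin{enumerate}[(i)]
\item For each $t>0$ the function
\[
\tau(x,t)=\exp\int_x^\infty m(y,t)dy
\]
extends analytically to $|\Im z|<4\kappa t$. The solution $q(\cdot,t)$ extends meromorphically to the same strip and is analytic where $\tau\ne0$.
\item Let $|\eta|<\kappa$, and suppose that $a$ has no zeros on the lines $\Im k=\pm\eta$. Then $\ln|\tau(-4t\zeta,t)|\le Ct$ for $t\ge1$, uniformly on bounded subsets of the line $\Im\zeta=\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the kernel.} Choose $h<\kappa$ so that $a\ne0$ on $\Im k=h$. Choose $R$ so that $a\ne0$ for $|\Re k|\ge R$, $\Im k\ge-h$. For $|\eta|<h$, let $C_\eta$ consist of the polygonal line through
\[
-\infty+i\eta,\quad -R+i\eta,\quad -R+ih,\quad R+ih,\quad R+i\eta,\quad +\infty+i\eta,
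\]
together with small clockwise circles around the zeros $k_l$ with $\Im k_l>h$. Put $r=b/a$ on the polygonal line and $r=r_l$ on the circles; see Remark \ref{r-poles}. By Proposition \ref{p-ab}, $r$ is integrable on $C_\eta$. For real $y$, define
\[
F(y)=\frac1\pi\int_{C_0}r(k)e^{2i\theta(y,t,k)}dk.
\]
By \eqref{sign} and the decay of $b$, we may lower the left tail of $C_0$ to the height $-h$ and raise the right tail to the height $h$. The resulting integral converges exponentially for $|\Im y|<4ht$, and it continues $F$ analytically to this strip. When $\Im y=-4t\eta$, both tails may be moved to the height $\eta$ for the same reason. Hence, for $\Im\zeta=\eta$ and $s\ge0$,
\begin{equation}\label{f}
f_\zeta(s):=e^{4it\zeta^2-2i\zeta s}F(-4t\zeta+s)=\frac1\pi\int_{C_\eta}p(k)e^{2i(k-\zeta)s}dk,
\end{equation}
where $p(k)=r(k)e^{4it(k-\zeta)^2}$.

We have $\Im(k-\zeta)\ge0$ on $C_\eta$. Use Plancherel's theorem on the horizontal pieces, the $L^2$ boundedness of the Laplace transform on the vertical ones, and the exponential decay in $s$ on the circles. This gives the first of the bounds
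\begin{equation}\label{fbound}
\|f_\zeta\|_{L^2}\le C\|p\|_{L^2(C_\eta)},\qquad \|sf_\zeta\|_{L^2}\le C\|p'\|_{L^2(C_\eta)};
\end{equation}
the second follows after an integration by parts. By Proposition \ref{p-ab}, the right-hand sides are locally bounded in $\zeta$. Since $f_\zeta(s)$ is analytic in $\zeta$ for each $s$, the map $\zeta\mapsto f_\zeta$ is analytic with values in $L^2((1+s)ds)$. So is the map $\zeta\mapsto g_\zeta:=\overline{f_{\bar\zeta}}$. By \eqref{HS},
\[
\tilde\tau(z)=\det(1+\varepsilon\cH_{g_\zeta}\cH_{f_\zeta})
\]
is therefore analytic for $|\Im z|<4ht$.

\emph{Step 2: the Marchenko equation.} Let $z=x$ be real. Put $F_x=F(x+\cdot)$ and $\cK_x=\cH_{\bar F_x}\cH_{F_x}$. Multiplication by $e^{2i\zeta s}$ conjugates $\cK_x$ to $\cH_{g_\zeta}\cH_{f_\zeta}$. Thus $\tilde\tau(x)=\det(1+\varepsilon\cK_x)$, which tends to $1$ as $x\to+\infty$. In particular, the zeros of $\tilde\tau$ are isolated.

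For $s>0$, the integral of $(M_1^{(1)}-e_1)e^{2iks}$ over $C_0$ vanishes by Jordan's lemma. On the polygonal line,
\[
M_1^{(1)}=M_0^{(1)}+re^{2i\theta}\Psi_2^{(2)},
\]
where $M_0$ is analytic in $\cS$ and equals $\Psi_2$ on $\R$. Inside the circles, $M_1^{(1)}-re^{2i\theta}\Psi_2^{(2)}$ is analytic. Substituting \eqref{tri}, we obtain
\[
\bar B_2=-\cH_{F_x}B_1,\qquad \varepsilon\bar B_1=F_x+\cH_{F_x}B_2.
\]
Hence $(1+\varepsilon\cK_x)B_1=\varepsilon\bar F_x$. Evaluation at $s=0$, together with \eqref{B0}, gives
\[
m=\int_0^\infty F_xB_1\,ds,\qquad q=-\varepsilon\bar F(x)+\varepsilon\int_0^\infty\bar F_x\,\cH_{F_x}B_1\,ds.
\]

The operator $\partial_x\cK_x$ has the rank-one kernel $-\bar F_x(s)F_x(s')$. Therefore $\tilde\tau'/\tilde\tau=-\int F_xB_1\,ds=-m$ wherever $\tilde\tau\ne0$. By continuity $\tilde\tau'=-m\tilde\tau$ on $\R$, and so $\tilde\tau=\tau$. The formula for $q$ becomes
\begin{equation}\label{qdet}
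q(-4t\zeta,t)=e^{4it\zeta^2}\Big(-\varepsilon g_\zeta(0)+\int_0^\infty g_\zeta\,\cH_{f_\zeta}(1+\varepsilon\cH_{g_\zeta}\cH_{f_\zeta})^{-1}g_\zeta\,ds\Big).
\end{equation}
By the analytic Fredholm theorem, the right-hand side is meromorphic for $|\Im\zeta|<h$ and analytic where $\tau\ne0$. Letting $h\to\kappa$ proves (i).

\emph{Step 3: the growth estimate.} Under the assumption of (ii), deform $C_\eta$ in \eqref{f} to the line $\Im k=\eta$. On this line $\|p\|_{L^2}\le C$ and $\|p'\|_{L^2}\le Ct$. By \eqref{HS} and \eqref{fbound}, the line contributes to $\cH_{f_\zeta}$ an operator of Hilbert--Schmidt norm $O(\sqrt t)$. Each zero $k_l$ above the line contributes to $f_\zeta$ a term $e^{2i(k_l-\zeta)s}P_l(s)$, where $P_l$ is a polynomial of degree less than $n_l$ with coefficients $O(e^{Ct})$. The corresponding Hankel operator has rank at most $n_l$ and norm $O(e^{Ct})$. The same applies to $g_\zeta$.

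Consequently $\cK=\cH_{g_\zeta}\cH_{f_\zeta}$ has norm $O(e^{Ct})$, and it differs from an operator $\cK'$ of trace norm $O(t)$ by an operator of rank at most some fixed $n$. The singular values satisfy $s_{j+n}(\cK)\le s_j(\cK')$. Hence
\[
|\tau|\le\prod_j\big(1+s_j(\cK)\big)\le(1+\|\cK\|)^n\exp\|\cK'\|_{1}\le e^{Ct}.\qedhere
\]
\end{proof}

\begin{remark}\label{r-tau}
By continuation, $\tau^*=\tau$ and $\varepsilon qq^*=\partial_z^2\ln\tau$. Thus $\tau(z_0,t)=0$ if and only if $q$ has a pole at $z_0$ or at $\bar z_0$. At a zero of order $n$, the continuation $qq^*$ of $|q|^2$ has principal part $-\varepsilon n(z-z_0)^{-2}$.
\end{remark}

\section{The long-time asymptotics in the complex plane}\label{sec3}

\subsection{Factorization of the diagonal jump}

Cut the half-plane $\Im k>-\kappa$ along the rays $\{k_l-is:s\ge0\}$. The remaining domain $\mathcal D$ is simply connected. Let $A=\ln a$ be the branch in $\mathcal D$ that tends to zero as $\Im k\to+\infty$. Choose $A_1$ and $A_2$ in $\mathcal D$ with $A_1'=A$ and $A_2'=A_1$. Put
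\begin{equation}\label{Sigma}
\Sigma=\cS\cap\bigcup_l\{k_l-is,\ \bar k_l+is:\ s\ge0\},\qquad\Omega=\cS\setminus\Sigma.
\end{equation}
Together with a point $\zeta$, the open set $\Omega$ contains the segment $[\zeta,\bar\zeta]$. Hence every component of $\Omega$ meets $\R$. The components are separated by the finitely many lines $\Re\zeta=\Re k_l$ with $\Im k_l\ge0$.

In $\Omega$ define the analytic function
\[
\nu=\frac{A+A^*}{2\pi}
\]
and the meromorphic functions
\begin{equation}\label{bg}
\beta=\frac{c}{a^*}\,\frac{\Gamma(1+i\nu)}{\sqrt{2\pi}}\,e^{\frac{\pi\nu}2+\frac{3\pi i}4},\qquad
\gamma=\frac{b}{a}\,\frac{\Gamma(1-i\nu)}{\sqrt{2\pi}}\,e^{\frac{\pi\nu}2+\frac{\pi i}4}=-\varepsilon\beta^*.
\end{equation}
Since $aa^*=1-bc=e^{2\pi\nu}$, the reflection formula for $\Gamma$ gives $\beta\gamma=\nu$. The \emph{exceptional set} $\cE$ consists of the poles of $\beta$ and of $\gamma$. It is discrete in $\Omega$ and symmetric about $\R$. At its points, $i\nu$ is a nonzero integer.

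Call a set $K\subset\Omega\setminus\cE$ \emph{admissible} if it is closed in $\C$ and $\sup_K|\Im\zeta|<\kappa$. It may be unbounded. Given such a set, fix $h\in(\sup_K|\Im\zeta|,\kappa)$ with $a\ne0$ on $\Im k=h$. The parts of the cuts lying in $|\Im k|\le h$ form a compact set disjoint from $K$. So we can fix $d\in(0,\frac12)$, with $3d<h-\sup_K|\Im\zeta|$, such that for all $\zeta\in K$ the function $a$ has no zeros in the half-strip
\begin{equation}\label{halfstrip}
|\Re(k-\zeta)|\le3d,\qquad\Im(k-\zeta)\ge-3d,
\end{equation}
and $a^*$ has no zeros in the opposite half-strip. By Proposition \ref{p-ab}, the functions $\nu,\beta,\gamma$ are bounded on $K$. All estimates in Propositions \ref{p-delta}--\ref{p-sd} are uniform in $\zeta\in K$.

For $\zeta\in\Omega$ and $\Re k\ne\Re\zeta$, set
\begin{gather}
\delta(\zeta,k)=\exp\Big\{\frac1{2\pi i}\int_\zeta^{\zeta+i\infty}\frac{A(s)\,ds}{s-k}+\frac1{2\pi i}\int_\zeta^{\zeta-i\infty}\frac{A^*(s)\,ds}{s-k}\Big\},\label{delta}\\
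\chi(\zeta)=-\frac1{2\pi i}\int_\zeta^{\zeta+i\infty}\ln(\zeta-s)\,dA(s)-\frac1{2\pi i}\int_\zeta^{\zeta-i\infty}\ln(\zeta-s)\,dA^*(s),\label{chi}
\end{gather}
with the principal branch of the logarithm. With $\nu=\nu(\zeta)$, put
\[
\delta_0(w)=\begin{cases}w^{i\nu},&|\arg w|<\pi/2,\\ a(\zeta)w^{i\nu},&\pi/2<\arg w<3\pi/2.\end{cases}
\]
In the left half-plane one may equally write $\delta_0=w^{i\nu}/a^*(\zeta)$, with $-3\pi/2<\arg w<-\pi/2$.

\begin{proposition}\label{p-delta}
The function $\chi$ is analytic in $\Omega$ and bounded on $K$. Moreover:
\begin{enumerate}[(i)]
\item On the line $\Re k=\Re\zeta$, the ratio of the left boundary value of $\delta$ to the right one is $a$ above $\zeta$ and $1/a^*$ below $\zeta$.
\item The functions $\delta^{\pm1}$ are bounded for $|k-\zeta|\ge d$, and $\delta\to1$ as $k-\zeta\to\infty$.
\item For $|k-\zeta|\le d$ one has $\delta=\delta_0(k-\zeta)e^{\chi(\zeta)}\omega(k)$, where $\omega(k)=1+O\big(|k-\zeta|\ln|k-\zeta|\big)$.
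\item There is a constant $m_0$ such that, for all $\zeta\in\Omega$,
\[
2i\lim_{k\to\infty,\ \arg k=\pi/4}k\big(\delta^{-1}(\zeta,k)-1\big)=m_0-\frac{A_1(\zeta)+A_1^*(\zeta)}\pi.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{halfstrip} and Proposition \ref{p-ab}, the function $A$ is analytic and $O((1+|s-\zeta|)^{-1})$ in the $2d$-neighborhood of the upper ray. By Cauchy's estimate, $A'=O((1+|s-\zeta|)^{-2})$ on the ray. The same holds for $A^*$ on the lower ray. This gives the assertions about $\chi$. It also gives (ii), because the path of integration can be moved away from $k$. Item (i) is the Plemelj formula.

An integration by parts yields
\[
\partial_k\ln\delta=\frac{i\nu}{k-\zeta}+\frac1{2\pi i}\int_\zeta^{\zeta+i\infty}\frac{dA(s)}{s-k}+\frac1{2\pi i}\int_\zeta^{\zeta-i\infty}\frac{dA^*(s)}{s-k},
\]
and the last two terms are $O(\ln|k-\zeta|)$. Hence $\delta/\delta_0(k-\zeta)$ has a nonzero limit at $\zeta$ from each side of the vertical line, attained at the rate stated in (iii). Integration by parts in \eqref{delta} shows that the limit from the right is $e^\chi$. By (i), the two limits agree.

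For (iv), first take a real point $\zeta'$ to the left of all $k_l$ with $\Im k_l\ge0$. For $\Re k>\zeta'$, both rays can be turned onto $(-\infty,\zeta']$, which gives
\[
\ln\delta(\zeta',k)=-\frac1{2\pi i}\int_{-\infty}^{\zeta'}\frac{\ln(1-\varepsilon|b(s)|^2)}{s-k}ds.
\]
The density is integrable, so the limit in (iv) exists at $\zeta'$. For any $\zeta\in\Omega$ and large $\Re k$, Cauchy's theorem gives
\[
\ln\delta(\zeta,k)-\ln\delta(\zeta',k)=\frac1{2\pi i}\int_\zeta^{\zeta'}\frac{A(s)\,ds}{s-k}+\frac1{2\pi i}\int_\zeta^{\zeta'}\frac{A^*(s)\,ds}{s-k}.
\]
Here the first path lies in $\mathcal D$ and the second in its mirror image. Multiplying by $-2ik$ and letting $k\to\infty$ proves (iv).
\end{proof}

\subsection{Deformation of the RH problem}

Let $\zeta\in K$. Draw four polygonal lines starting at $\zeta$. Each runs diagonally to one of the points $\zeta+d(\pm1\pm i)$. The two upper lines then rise vertically to $\Im k=h$, and the two lower ones descend to $\Im k=-h$. Finally, each goes horizontally to infinity, away from the line $\Re k=\Re\zeta$. Together with this vertical line, they divide the plane into regions $\hat\Omega_0,\dots,\hat\Omega_5$, numbered counterclockwise so that $\zeta+(0,\infty)\subset\hat\Omega_0$.

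Put $\hat G=G_j$ in $\hat\Omega_j$. By \eqref{halfstrip}, the only poles of $\hat G$ are the points $k_l$, $\bar k_l$ with $\Im k_l>h$. Surround them by small disjoint discs of radius at most $d$, lying in $|\Im k|>h$ and independent of $\zeta$. In each disc, multiply $\hat G$ by the triangular factor of Remark \ref{r-poles}. Now $\hat G$ is piecewise analytic.

Let $\hat\Gamma$ be the union of the four polygonal lines and the boundaries of the discs. By \eqref{GG} and Remark \ref{r-poles}, the matrix $Q=\hat G_-^{-1}\hat G_+$ on $\hat\Gamma$ is uniformly bounded and has the form
\begin{equation}\label{Q}
Q=L_-(\cdot)\ \text{ if }\Re(k-\zeta)\Im(k-\zeta)>0,\qquad
Q=L_+(\cdot)\ \text{ if }\Re(k-\zeta)\Im(k-\zeta)<0.
\end{equation}
Introduce
\[
w=\sqrt{8t}\,(k-\zeta),\qquad\Delta=e^{2it\zeta^2+\chi(\zeta)}(8t)^{-i\nu/2},\qquad\Lambda(k)=\Delta^{-1}\delta(\zeta,k)e^{-i\theta}.
\]
By Proposition \ref{p-delta}(iii), $\Lambda=\Lambda_0(w)\omega(k)$ near $\zeta$, where $\Lambda_0(w)=\delta_0(w)e^{-iw^2/4}$. We look for the entire matrix $T$ of the basic RH problem in the form
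\begin{equation}\label{That}
T=\Delta^{\sigma_3}\hat M\Lambda^{\sigma_3}\hat G^{-1}.
\end{equation}
By Proposition \ref{p-delta}(i), $\Lambda^{\sigma_3}\hat G^{-1}$ has no jump on the vertical line. So $\hat M$ should be analytic off $\hat\Gamma$ and satisfy
\begin{equation}\label{hatRH}
\hat M_+=\hat M_-\Lambda^{\sigma_3}Q\Lambda^{-\sigma_3}\ \text{ on }\hat\Gamma,\qquad\hat M\to I\ \text{ as }k\to\infty.
\end{equation}

Near $\zeta$ we use the parabolic cylinder model \cite{Its,DZ,RS1}. We write it in a form that is regular for all finite $\beta$ and $\gamma$.

\begin{proposition}\label{p-model}
For $\zeta\in K$ there is an entire matrix $Y(w)$ with $\det Y=1$ and with the following properties. Put $Y_j=YG_0(\zeta)^{-1}G_j(\zeta)$. Let $P=Y_j\Lambda_0^{-\sigma_3}$ in the sector of the $w$-plane that corresponds to $\hat\Omega_j$ near $\zeta$. Then
\begin{equation}\label{Pas}
P(w)=I+\frac iw\begin{pmatrix}0&-\beta\\ \gamma&0\end{pmatrix}+O(w^{-2}),\qquad w\to\infty.
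\end{equation}
On the rays $\arg w=\frac\pi4,-\frac{3\pi}4$ the second columns of the adjacent matrices $Y_j$ are $O(e^{-|w|^2/8})$. On the rays $\arg w=\frac{3\pi}4,-\frac\pi4$ the same is true of the first columns.
\end{proposition}

\begin{proof}
All spectral functions are evaluated at $\zeta$. The parabolic cylinder function $D_p(s)$ is entire in $p$ and $s$, and it satisfies \cite[Chapter 16]{WW}
\begin{gather*}
D_p'+\tfrac s2D_p=pD_{p-1},\qquad D_p'-\tfrac s2D_p=-D_{p+1},\\
D_p(s)=e^{\pm\pi ip}D_p(-s)+\frac{\sqrt{2\pi}}{\Gamma(-p)}e^{\pm\pi i(p+1)/2}D_{-p-1}(\mp is),\\
D_p(s)=s^pe^{-s^2/4}\big(1+O(s^{-2})\big),\qquad s\to\infty,\quad|\arg s|\le\pi/2.
\end{gather*}
The last formula is uniform for bounded $p$. Define
\begin{align*}
u_\phi&=e^{\nu\phi}\binom{D_{i\nu}(e^{i\phi}w)}{i\gamma e^{i\phi}D_{i\nu-1}(e^{i\phi}w)}, &&\phi=\tfrac\pi4,\,-\tfrac{3\pi}4,\\
v_\phi&=e^{-\nu\phi}\binom{-i\beta e^{i\phi}D_{-i\nu-1}(e^{i\phi}w)}{D_{-i\nu}(e^{i\phi}w)}, &&\phi=-\tfrac\pi4,\,\tfrac{3\pi}4.
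\end{align*}
Since $\beta\gamma=\nu$, these vectors solve the traceless system $y'=\left(\begin{smallmatrix}-iw/2&\beta\\ \gamma&iw/2\end{smallmatrix}\right)y$. The connection formula and \eqref{bg} give
\begin{align*}
u_{-3\pi/4}-u_{\pi/4}&=\frac{\sqrt{2\pi}\,\gamma\, e^{-\frac{\pi\nu}2-\frac{\pi i}4}}{\Gamma(1-i\nu)}\,v_{-\pi/4}=\frac ba\,v_{-\pi/4},\\
v_{-\pi/4}-v_{3\pi/4}&=\frac{\sqrt{2\pi}\,\beta\, e^{-\frac{\pi\nu}2-\frac{3\pi i}4}}{\Gamma(1+i\nu)}\,u_{\pi/4}=\frac c{a^*}\,u_{\pi/4}.
\end{align*}
Take $Y=Y_0=(u_{\pi/4},v_{-\pi/4})$. By \eqref{S} and \eqref{GG},
\begin{gather*}
Y_1=(u_{-3\pi/4},v_{-\pi/4}),\qquad Y_2=Y_1a^{\sigma_3},\qquad Y_3=(a\,u_{-3\pi/4},\,a^*v_{3\pi/4}),\\
Y_5=(u_{\pi/4},v_{3\pi/4}),\qquad Y_4=Y_5(a^*)^{-\sigma_3}.
\end{gather*}
In the $j$-th sector, the arguments $e^{i\phi}w$ occurring in $Y_j$ have nonnegative real part. The asymptotics of $D_p$, with the two expressions for $\delta_0$ in the left half-plane, therefore give \eqref{Pas}. Hence the constant $\det Y$ equals $1$. In each of the columns named in the last assertion, the argument $e^{i\phi}w$ is positive, which gives the decay.
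\end{proof}

We shall also use the standard small-norm theorem \cite{DZ,Le}. Let a contour consist of a bounded number of segments, half-lines and circles, so that the norm of its Cauchy operator on $L^2$ is bounded. Let $W\in L^1\cap L^\infty$ on this contour, with $\|W\|_{L^\infty}$ sufficiently small. Then the problem $E_+=E_-(I+W)$ has a unique solution for which $E-I$ is the Cauchy integral of an $L^2$ density, and this solution depends analytically on $W$. In our applications $W$ extends analytically, with exponential decay, to neighborhoods of fixed width of the distant parts of the half-lines. Deforming them, one gets $E=I+E_1/k+o(1/k)$ uniformly in all directions, where
\begin{equation}\label{E1}
E_1=-\frac1{2\pi i}\int W\,dk+O\big(\|W\|_{L^2}^2\big).
\end{equation}

\begin{proposition}\label{p-sd}
There is $t_0=t_0(K)$ such that the following holds for $t\ge t_0$. The basic RH problem is solvable for all $z$ in a neighborhood of $-4tK$. The right-hand side of \eqref{rec} exists there and defines analytic functions $\tilde q(z)$, $\tilde m(z)$. For $\zeta\in K$,
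\begin{equation}\label{qm}
\tilde q=\Delta^2\Big(\frac{\beta(\zeta)}{\sqrt{2t}}+O\Big(\frac{\ln t}t\Big)\Big),\qquad
\tilde m=m_0-\frac{A_1(\zeta)+A_1^*(\zeta)}\pi+O\Big(\frac{\ln t}t\Big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the error problem.} We seek $\hat M$ in the form $\hat M=EP$ for $|k-\zeta|<d$ and $\hat M=E$ elsewhere. The jump $I+W$ of $E$ has three parts.

On $\hat\Gamma$ outside the disc, $|\Re(k-\zeta)\Im(k-\zeta)|\ge c_0(1+|k-\zeta|)$ with some $c_0>0$. By \eqref{sign}, \eqref{Q}, \eqref{hatRH} and Proposition \ref{p-delta}(ii),
\[
|W|\le Ct^{|\Im\nu|}e^{-8c_0t(1+|k-\zeta|)}.
\]

On the circle $|k-\zeta|=d$, oriented clockwise, $W=P-I$ is given by \eqref{Pas}.

On the diagonals inside the disc, $Y_+=Y_-Q(\zeta)$, and hence
\[
W=Y_-\big(\omega^{\sigma_3}Q(k)\omega^{-\sigma_3}Q(\zeta)^{-1}-I\big)Y_-^{-1}.
\]
The singular factor $\Lambda_0$ has cancelled exactly, which is why no restriction on $\Im\nu$ is needed. The middle matrix has only one nonzero entry, of size $O(|k-\zeta|\ln|k-\zeta|)$. If this is the $(21)$ entry, then $W$ involves only the second column of $Y_-$. If it is the $(12)$ entry, then $W$ involves only the first column. By \eqref{Q} and Proposition \ref{p-model},
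\[
|W|\le C|k-\zeta|\,\big|\ln|k-\zeta|\big|\,e^{-2t|k-\zeta|^2}.
\]

Thus $\|W\|_{L^\infty}=O(t^{-1/2}\ln t)$ and $\|W\|_{L^2}^2=O(t^{-1})$. Off the circle $|k-\zeta|=d$, the $L^1$ norm of $W$ is $O(t^{-1}\ln t)$. So $E$ exists for large $t$, and \eqref{E1} gives
\begin{equation}\label{E1as}
E_1=\frac i{\sqrt{8t}}\begin{pmatrix}0&-\beta\\ \gamma&0\end{pmatrix}+O\Big(\frac{\ln t}t\Big).
\end{equation}

\emph{Step 2: return to the basic problem.} The matrix $T$ defined by \eqref{That} has no jumps. In the disc it equals $\Delta^{\sigma_3}EY_j\omega^{\sigma_3}G_j^{-1}$. Thus near every junction point of the contour, including $\zeta$, it is the product of $E$ and bounded factors. Cauchy integrals of $L^2$ densities are locally square integrable in the plane, so these isolated singularities are removable, and $T$ is entire.

Next,
\[
T\hat Ge^{i\theta\sigma_3}=\Delta^{\sigma_3}\hat M\Delta^{-\sigma_3}\delta^{\sigma_3}\to I,\qquad k\to\infty.
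\]
For large $k$, the matrices $\hat G$ and $G$ differ at most by a factor $a^{\sigma_3}$ or $(a^*)^{-\sigma_3}$, which tends to $I$. Hence $M=TGe^{i\theta\sigma_3}$ solves the basic problem. Far out on the ray $\arg k=\pi/4$, its second column has the entries $\delta^{-1}\Delta^2E_{12}$ and $\delta^{-1}E_{22}$. Now \eqref{qm} follows from \eqref{E1as} and Proposition \ref{p-delta}(iv).

\emph{Step 3: analyticity.} Fix $t\ge t_0$ and $z_0=-4t\zeta$ with $\zeta\in K$, and keep $\hat\Gamma$ and $\hat G$ fixed. The matrix $N=T\hat Ge^{i\theta\sigma_3}$ constructed at $z_0$ is bounded and has determinant one. For $z$ near $z_0$, we look for the corresponding matrix in the form $XN$. Then $X$ has no jump on the vertical line, and its jump on $\hat\Gamma$ is
\[
N_-J(z)J(z_0)^{-1}N_-^{-1},\qquad J(z)=e^{-i\theta(z,t,k)\sigma_3}Qe^{i\theta(z,t,k)\sigma_3}.
\]
By \eqref{sign} and \eqref{Q}, the difference between this jump and $I$ decays exponentially along the half-lines. It is analytic in $z$ with values in $L^1\cap L^\infty$, and it vanishes at $z_0$. The small-norm theorem gives $X=I+X_1(z)/k+o(1/k)$ with analytic $X_1$. This solves the basic problem near $z_0$, and the limit in \eqref{rec} changes by $2iX_1^{(2)}(z)$. By uniqueness, these local definitions of $\tilde q$ and $\tilde m$ agree on overlaps.
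\end{proof}

\subsection{The poles and the radius of analyticity}

Define the meromorphic function
\begin{equation}\label{alpha}
\alpha=\frac{\beta}{\sqrt2}\,e^{2\chi-3i\nu\ln2}
=\frac{\varepsilon b^*\,\Gamma(1+i\nu)}{2\sqrt\pi\,a^*}\exp\Big\{\frac{\pi\nu}2+\frac{3\pi i}4+2\chi-3i\nu\ln2\Big\}
\end{equation}
in $\Omega$, and the number
\[
\eta_*=\min\big\{\kappa,\ \operatorname{dist}(\R,\Sigma\cup\cE)\big\}\in[0,\infty].
\]
Let $Z_t\subset\cS$ be the set of zeros of $\zeta\mapsto\tau(-4t\zeta,t)$, counted with multiplicity. By Remark \ref{r-tau}, it consists of the rescaled poles of $q$ and their complex conjugates.

\begin{theorem}\label{main}
Let $q$ be the solution of \eqref{ivp}, with $\varepsilon=\pm1$ and any initial data satisfying \eqref{decay}, continued meromorphically to $|\Im z|<4\kappa t$. Then, as $t\to\infty$:
\begin{enumerate}[(i)]
\item Every admissible set $K\subset\cS\setminus(\Sigma\cup\cE)$ is disjoint from $Z_t$ for large $t$, and
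\begin{equation}\label{ZMc}
q(-4t\zeta,t)=t^{-1/2}e^{4it\zeta^2-i\nu(\zeta)\ln t}\Big(\alpha(\zeta)+O\big(t^{-1/2}\ln t\big)\Big)
\end{equation}
uniformly in $\zeta\in K$.
\item For every continuous function $\varphi$ with compact support in $\cS$,
\begin{equation}\label{density}
\frac1t\sum_{\zeta\in Z_t}\varphi(\zeta)\longrightarrow\frac4\pi\sum_ln_l\int_0^\infty\big(\varphi(k_l-is)+\varphi(\bar k_l+is)\big)\,s\,ds.
\end{equation}
\item Every neighborhood of a point of $\Sigma\cup\cE$ meets $Z_t$ for all large $t$, and
\[
\min\Big\{\frac{\rho(t)}{4t},\kappa\Big\}\longrightarrow\eta_*.
\]
In particular, $\rho(t)=4\eta_*t+o(t)$ whenever $\eta_*<\kappa$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}[(a)]
\item If $a$ has no zeros in $\Im k\ge0$, which is always so in the defocusing case, then $\rho(t)\ge c_0t$ for some $c_0>0$ and all $t>0$. Otherwise $\rho(t)=o(t)$.
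\item Let $\kappa=\infty$, $q_0\ne0$, and $|q_0(x)|\le Ce^{-c_0|x|^p}$ with $c_0>0$ and $p>1$. Then $a$ has zeros, and $\rho(t)/t$ tends to the finite limit $4\eta_*$. This applies to all nonzero compactly supported data in $H^1$.
\end{enumerate}
\end{corollary}

\begin{remark}
Suppose that $a\ne0$ for $\Im k\ge0$. On $\R$, the function $\alpha$ is then the Zakharov--Manakov scattering profile, and $\eta_*$ is the half-width of the largest strip in $\cS$ to which this profile extends analytically. Indeed, $\chi^*=-\chi$ gives $\nu=-2\varepsilon\alpha\alpha^*$. So $aa^*=\exp(-4\pi\varepsilon\alpha\alpha^*)$ has no zeros in any strip where $\alpha$ is analytic.
\end{remark}

\begin{remark}
At an exceptional point $bb^*=0$, and such a point is not real. So if $b$ has no nonreal zeros in $\cS$, then $\cE=\emptyset$, and $\eta_*$ is determined by the zeros of $a$ alone. For example, let $\varepsilon=1$ and $q_0=N\operatorname{sech}x$, so that $\kappa=\frac12$. By \cite{SY},
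\[
a(k)=\frac{\Gamma(\frac12-ik)^2}{\Gamma(\frac12-ik+N)\Gamma(\frac12-ik-N)},\qquad b(k)b^*(k)=\frac{\sin^2\pi N}{\cosh^2\pi k}.
\]
For $0<N<\frac12$, the only zero of $a$ in $\Im k>-\frac12$ is $-i(\frac12-N)$, and hence $\rho(t)=(2-4N)t+o(t)$. For $N\ge\frac12$ we get $\rho(t)=o(t)$.
\end{remark}

\begin{remark}
The theorem describes the strip $|\Im z|<4\kappa t$ on the scale $t$. If $\eta_*=\kappa<\infty$, it gives only the lower bound $\liminf\rho(t)/t\ge4\kappa$. If $\eta_*=0$, it does not specify the order of $\rho(t)$ beyond $o(t)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
(i) We may enlarge $K$ so that each of its points is joined to $\R$ by a path in $K$. To do this, add the two half-strips $|\Re\zeta|\ge R$, $|\Im\zeta|\le\sup_K|\Im\zeta|$ with large $R$. Cover the rest of $K$ by finitely many closed discs in $\Omega\setminus\cE$, and join each disc to $\R$ inside $\Omega\setminus\cE$.

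By Proposition \ref{p-real}, $\tilde q=q$ and $\tilde m=m$ at real points. By the identity theorem, $\tilde q=q$ and $\partial_z\tau=-\tilde m\tau$ near $-4tK$. The second equality shows that $\tau$ has no zeros there. Formula \eqref{ZMc} is the first formula in \eqref{qm}.

(ii) The functions
\[
\cU_t(\zeta)=\frac1t\ln|\tau(-4t\zeta,t)|
\]
are subharmonic in $\cS$. The left-hand side of \eqref{density} is the integral of $\varphi$ against the measure $\frac1{2\pi}\nabla^2\cU_t$. For real $x$,
\[
|\ln\tau(x,t)|\le\int_\R(|x|+|y|)|q(y,t)|^2dy\le C(1+t+|x|),
\]
so $\cU_t$ is locally bounded on $\R$, uniformly in $t\ge1$. By the second formula in \eqref{qm},
\begin{equation}\label{grad}
\frac1t\,\partial_\zeta\ln\tau(-4t\zeta,t)=4\tilde m\longrightarrow4m_0-\frac4\pi(A_1+A_1^*)
\end{equation}
locally uniformly in $\Omega\setminus\cE$. Each component of this set meets $\R$. Hence $\cU_t$ stays bounded on its compact subsets as $t\to\infty$.

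Every compact subset of $\cS$ lies in a rectangle whose vertical sides are in $\Omega\setminus\cE$ and whose horizontal sides satisfy the assumption of Proposition \ref{p-tau}(ii). Indeed, only countably many positions of the sides are excluded. By the maximum principle, $\cU_t$ is bounded above on this rectangle for large $t$.

A sequence of subharmonic functions in a domain that is locally bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{loc}$ to a subharmonic function \cite[Theorem 4.1.9]{Ho}. Let $\cU$ be such a limit of $\cU_t$ along a sequence $t_n\to\infty$. By \eqref{grad}, in each component of $\Omega$ it differs by a constant from
\[
\mathcal V(\zeta)=\Re\Big(4m_0\zeta-\frac4\pi\big(A_2(\zeta)+A_2^*(\zeta)\big)\Big).
\]

We compute the Laplacian of $\mathcal V$. In a half-plane $\Im k>-h$, the function $A-\sum n_l\ln(k-k_l)$ extends analytically across the cuts. Here the sum is over the zeros in that half-plane, and $-\pi/2<\arg(k-k_l)<3\pi/2$. The cut half-plane is connected, so the same is true of
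\[
A_2(k)-\frac12\sum n_l(k-k_l)^2\ln(k-k_l).
\]
Writing $k-k_l=\xi+i\eta$, we have
\[
-\frac2\pi\Re\big((k-k_l)^2\ln(k-k_l)\big)=-\frac2\pi(\xi^2-\eta^2)\ln|k-k_l|+\frac4\pi\,\xi\eta\arg(k-k_l).
\]
This function is locally Lipschitz in $\C$ and harmonic off the cut. At the point $k_l-is$, its $\xi$-derivative equals $-6s$ from the left and $2s$ from the right. Its Laplacian is therefore the measure $8s\,ds$ on the cut. It follows that $\mathcal V$ extends continuously to $\cS$, and that $\frac1{2\pi}\nabla^2\mathcal V$ is the measure on the right of \eqref{density}.

By the description of the components of $\Omega$, the difference $\cU-\mathcal V$ is almost everywhere a step function of $\Re\zeta$. Its Laplacian is a locally finite measure. A jump would produce the derivative of a delta function, so $\cU-\mathcal V$ is constant. Thus $\nabla^2\cU=\nabla^2\mathcal V$ for every limit $\cU$, and $\nabla^2\cU_t\to\nabla^2\mathcal V$ in the sense of distributions. Since these are positive measures, \eqref{density} follows.

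(iii) The support of the limiting measure is $\Sigma$, which proves the first assertion for points of $\Sigma$. Both $\cE$ and $Z_t$ are symmetric about $\R$, so it remains to consider a pole $\zeta_0$ of $\alpha$. Take a small circle around $\zeta_0$ and an integer $n\ge0$ with $\oint(\zeta-\zeta_0)^n\alpha(\zeta)\,d\zeta\ne0$. The circle is admissible. By \eqref{ZMc},
\[
\oint(\zeta-\zeta_0)^n\,t^{1/2}e^{-4it\zeta^2+i\nu(\zeta)\ln t}\,q(-4t\zeta,t)\,d\zeta\ne0
\]
for large $t$. Hence $q(-4t\zeta,t)$ has a pole inside the circle.

By Remark \ref{r-tau},
\[
\min\{\rho(t)/4t,\kappa\}=\min\{\operatorname{dist}(\R,Z_t),\kappa\}.
\]
By what we have just proved, the upper limit of this quantity is at most $\eta_*$. For $\eta<\eta_*$ the whole strip $|\Im\zeta|\le\eta$ is admissible, so by (i) the lower limit is at least $\eta_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) If $a$ has a zero in $\Im k\ge0$, then $\Sigma$ meets $\R$, and $\eta_*=0$. Otherwise $\Omega$ contains a strip around $\R$. The function $\nu$ is real on $\R$ and tends to zero at the ends of the strip. So $|\Im\nu|<1$ in a thinner strip, which therefore contains no exceptional points. Hence $\eta_*>0$, and $\rho(t)\ge c_0t$ for all $t$ greater than some $t_1$.

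For $t\le t_1$ we use the Galilean symmetry. The solution with initial data $e^{i\lambda x}q_0$ is $e^{i\lambda x-i\lambda^2t}q(x-2\lambda t,t)$. By \eqref{decay}, these data are real analytic in $\lambda$ with values in $H^1$. The flow map $H^1\to C([0,t_1];H^1)$ is real analytic, by the usual contraction argument for a polynomial nonlinearity. So for some $\lambda_0>0$ the boosted solution is given by a power series in $\lambda$ that converges for $|\lambda|<\lambda_0$, for all $x\in\R$ and $t\le t_1$. This gives $\rho(t)\ge2\lambda_0t$ for $t\le t_1$.

(b) For even $n$, the alternating sum in \eqref{series} lies between $0$ and $|y_1|+|y_n|$. Hence
\[
|a(k)|\le1+\|e^{2|k||x|}q_0\|_{L^1}^2\exp\|q_0\|_{L^1},
\]
and $a$ is entire of finite order. If it had no zeros, it would be the exponential of a polynomial. Since $a\to1$ in the upper half-plane, this would force $a\equiv1$. Then $b\equiv0$ and $F\equiv0$, so $q\equiv0$ by \eqref{qdet}, a contradiction. Therefore $\Sigma\ne\emptyset$ and $\eta_*<\infty=\kappa$, and Theorem \ref{main}(iii) applies.
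\end{proof}

\end{document}
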